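# Vacuum repulsion between identical slabs induced by quenched polarization disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomly frozen electric dipoles produce a mean force between neutral bodies. For flat layered slabs separated by vacuum, this force is known to be attractive. We prove that a surface pattern can reverse it. Two identical slabs with statistically independent bulk disorder repel across vacuum when their faces carry aligned arrays of isolated, neutral metal tiles. We derive the leading asymptotic form of the pressure, which varies as the inverse gap up to logarithms. The two bodies are mirror images, so their Casimir force is necessarily attractive. At zero temperature, the repulsion exceeds it in sufficiently large structures. We also obtain a sign criterion for a body of arbitrary shape above a flat disordered slab. For uncorrelated bulk or surface dipoles in a homogeneous slab, the sign depends only on the contrast between the body and the gap medium. When the disorder is deeply buried, the Dzyaloshinskii–Lifshitz–Pitaevskii ordering reverses that sign for every bounded homogeneous body.

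## I. Introduction

Charges frozen into a neutral material interact with their images in nearby bodies, and this interaction survives the disorder average. For monopolar disorder in flat slabs, the force and its sample-to-sample fluctuations were calculated in Refs. [1–3]. Sarabadani *et al.* [2] observed that the sign is set by the contrast between the gap and the slab facing the disorder. The related patch force between conductors has been studied for planar, spherical and gently curved surfaces [4–6].

Lu [7] recently treated frozen dipoles, as found in relaxor ferroelectrics. For flat slabs at separation $\ell$, he obtained pressures proportional to $\ell^{-3}$ for bulk disorder and $\ell^{-4}$ for surface disorder, together with the corresponding forces on atoms. Across vacuum these forces are all attractive. His route to repulsion uses a dielectric gap medium, with permittivities ordered as in the Dzyaloshinskii–Lifshitz–Pitaevskii (DLP) condition [8].

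Geometry can produce vacuum repulsion between *dissimilar* objects. Levin *et al.* [9] showed this for the Casimir force, and Levin and Johnson [10] for a fixed charge or dipole near a thin neutral conductor. For nonmagnetic mirror-image bodies, however, the Casimir force is always attractive [11,12]. Two surfaces can also repel if their charge patterns are prepared in phase, but independent disorder supplies no such correlation.

Here we show that independent dipolar disorder can make mirror-image slabs repel across vacuum (Theorem 1). We know of no earlier example of this effect. We then determine when the flat-slab sign rule extends to an opposing body of arbitrary shape (Theorems 2 and 3).

Section II reduces the electrostatics to the two planes bounding the gap. Section III treats tiled slabs, and Sec. IV treats arbitrary shapes. Consequences and limitations are discussed in Sec. V, followed by a summary in Sec. VI. The appendices contain the estimates needed for the tile pattern.

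## II. Model and Green operators

We use Gaussian units and the linear, zero-temperature model of Ref. [7]. Body 1 lies in $z\le0$ and body 2 in $z\ge\ell$, in a disorder-free medium of permittivity $\varepsilon_m$. The local permittivity lies between positive constants, and either body may contain isolated neutral conductors. We impose a large lateral period $L$ and write $S=L^2$. Positive forces are repulsive.

The energy of a frozen polarization $\mathbf P$ is

$$
U_E=\max_\phi\int d^3r\Big[\mathbf P\cdot\nabla\phi-\frac{\varepsilon}{8\pi}|\nabla\phi|^2\Big].\tag{1}
$$

The potential is constant on each conductor, and maximizing over that constant enforces neutrality. The disorder has zero mean and is independent in the two bodies. *White-noise bulk disorder* means

$$
\overline{P_i(\mathbf r)P_j(\mathbf r')}=\Gamma_B\,\delta_{ij}\,\delta(\mathbf r-\mathbf r').
$$

For potentials on a plane, taken modulo constants, define

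$$
(u,v)=\frac1S\sum_{\mathbf k\ne0}k\,\hat u(\mathbf k)^*\hat v(\mathbf k),\qquad
\hat u(\mathbf k)=\int d^2x\,e^{-i\mathbf k\cdot\mathbf x}u(\mathbf x).\tag{2}
$$

Then $\|u\|^2=(u,u)$ is the integral of $|\nabla\phi|^2$ for the harmonic extension of $u$ into a half-space. The functions $e_{\mathbf k}=e^{i\mathbf k\cdot\mathbf x}/\sqrt{kS}$ form an orthonormal basis, and we set $Ke_{\mathbf k}=ke_{\mathbf k}$. The ordinary $L^2$ norm is written $\|\cdot\|_2$.

Let $E_ju$ be the admissible extension of $u$ into half-space $j$ with least field energy. Define

$$
\Lambda_j[u]=\int\varepsilon|\nabla E_ju|^2,\qquad
g_j(u)=\int\mathbf P\cdot\nabla E_ju,\qquad
\gamma_j[u]=\overline{|g_j(u)|^2}.\tag{3}
$$

Every admissible potential is $E_ju$ plus a function vanishing on the plane, and these two parts are orthogonal in energy. The second part gives a self-energy independent of $\ell$, which we discard. Solving Laplace's equation in the gap leaves

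$$
U_E=\max_{u_1,u_2}\Big\{\sum_j\Big[g_j(u_j)-\frac{\Lambda_j[u_j]+\varepsilon_m(u_j,\coth(K\ell)u_j)}{8\pi}\Big]+\frac{\varepsilon_m}{4\pi}(u_1,\operatorname{csch}(K\ell)u_2)\Big\}.\tag{4}
$$

The mode $\mathbf k=0$ drops out because the potential of either body can be shifted freely. White noise may be cut off at short wavelengths, with the cutoff removed in the convergent mean-force formulas below.

The *Green operator* $G=\mathcal A^{-1}$ of a positive form $\mathcal A$ maps $f$ to the admissible potential satisfying $\mathcal A(u,Gf)=(u,f)$ for all admissible $u$.

For a homogeneous half-space, $\Lambda=\varepsilon$. White-noise bulk disorder gives $\gamma=\Gamma_B$. The surface disorder of Ref. [7] gives $\gamma=(\Gamma_S^\parallel+\Gamma_S^\perp)K$.

## III. Fluctuation forces between tiled slabs

### A. Two tiled slabs separated by a vacuum gap

Set $\varepsilon_m=1$. Cover the facing surfaces of two mirror-image slabs with square, perfectly conducting tiles of side $b-w$, on a square lattice of period $b$. The slits have width $w\le b/4$. Every tile is isolated and neutral, and the two arrays are aligned. Each face has $N=S/b^2$ tiles.

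Put $\lambda=\ln(b/w)$. We consider the limit

$$
\frac bL\to0,\qquad \frac{\lambda^3\ell}{b}\to0,\qquad \frac{\lambda^2w^2b}{\ell^3}\to0,\tag{5}
$$

at arbitrary relative rates, with $b$ and the slab materials fixed. In this limit $w\ll\ell\ll b$. For example, one may take $w=\ell^2/b$ and $\ell/b\to0$.

We allow two classes of slabs.

1. **Stratified slabs with tiles of zero thickness.** The permittivity obeys $1\le\varepsilon(z)\le\varepsilon_{\max}$. The disorder is laterally stationary, and its covariance operator is bounded by a multiple of the white-noise one. Its spectrum $\gamma(\mathbf k)$ is continuous and not identically zero. This class includes both bulk-disordered geometries of Ref. [7], as well as correlated disorder.
2. **Homogeneous slabs with inlaid tiles.** The dielectric has $\varepsilon\ge1$ and white-noise bulk disorder. The tiles are flush with the surface and have any thickness $t\le w\lambda$.

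**Theorem 1.** *In the limit (5), the mean pressure $\mathcal P$ has the following properties.*

*(a) For every slab in either class, there is a constant $c>0$, independent of $w,\ell,t$ and $L$, such that eventually*

$$
\mathcal P\ge\frac{c}{b^2\ell\lambda^2}>0.\tag{6}
$$

*(b) For homogeneous slabs with white-noise bulk disorder and tiles of zero thickness,*

$$
\boxed{\;\mathcal P=\frac{2\pi\Gamma_B}{b^2\ell}\,
\frac{\ln(b/w)}{[\varepsilon\ln(b/w)+\ln(\ell/w)]^2}\,[1+o(1)].\;}\tag{7}
$$

The proof occupies the rest of this section. We set $b=1$. The symbol $\lesssim$ omits constants independent of $w,\ell,t$ and $L$.

### B. Even and odd potentials

The variables $u_\pm=(u_1\pm u_2)/\sqrt2$ decouple Eq. (4). Their quadratic forms are

$$
\mathcal A_\pm[u]=\Lambda[u]+(u,\theta_\pm u),\qquad
\theta_+=\tanh\frac{K\ell}2,\quad \theta_-=\coth\frac{K\ell}2.
$$

Writing $G_\pm=\mathcal A_\pm^{-1}$, we have $U_E=2\pi\sum_\pm(g_\pm,G_\pm g_\pm)$. Both sources $g_\pm=(g_1\pm g_2)/\sqrt2$ have covariance $\gamma$. Differentiating with respect to $\ell$ and averaging gives the exact formula

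$$
\mathcal P=\frac{2\pi}{S}(I_+-I_-),\qquad
I_\pm=\|\gamma^{1/2}G_\pm s_\pm^{1/2}\|_{\rm HS}^2.\tag{8}
$$

Here HS denotes the Hilbert–Schmidt norm, and

$$
s_+=\frac K2\operatorname{sech}^2\frac{K\ell}2,\qquad
s_-=\frac K2\operatorname{csch}^2\frac{K\ell}2,\qquad
s_\pm\le\frac{\theta_\pm}{\ell}.\tag{9}
$$

Even potentials therefore repel and odd potentials attract.

Let $V$ be the space of potentials constant on each tile. Let $V_0$ consist of those vanishing on all tiles, and let $\Pi_0$ be the orthogonal projection onto $V_0$. Appendix A proves

$$
\|v\|_2^2\lesssim w\|v\|^2\quad(v\in V_0),\qquad
\|\Pi_0e_{\mathbf k}\|^2\lesssim w^2k,\tag{10}
$$

$$
\operatorname{Tr}\Pi_0s_\pm\lesssim\frac{Nw^2}{\ell^4}=o\Big(\frac N{\ell\lambda^2}\Big).\tag{11}
$$

To describe the tile voltages, let $h$ be the indicator of a unit cell convolved with the normalized indicator of a centered $w\times w$ square. It equals one on its own tile and zero on all others. For each allowed $\mathbf p\ne0$ in the Brillouin zone, define

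$$
h_{\mathbf p}(\mathbf x)=\sum_{\mathbf j}e^{i\mathbf p\cdot\mathbf j}h(\mathbf x-\mathbf j),\qquad
d=4\sin^2\frac{p_x}2+4\sin^2\frac{p_y}2.
$$

These functions and $V_0$ span $V$. Appendix B proves the following estimates, uniformly in $\mathbf p$:

$$
\|h_{\mathbf p}\|^2/N=d\lambda/\pi+O(d)+\beta_{\mathbf p},\qquad 0\le\beta_{\mathbf p}\le8,\tag{12}
$$

$$
(h_{\mathbf p},(1-\theta_+)h_{\mathbf p})/N=(d/\pi)\ln(1/\ell)+O(1),\tag{13}
$$

$$
(h_{\mathbf p},s_+h_{\mathbf p})/N=\frac d{\pi\ell}[1+o(1)],\tag{14}
$$

$$
\|\Pi_0h_{\mathbf p}\|=o(\|h_{\mathbf p}\|).\tag{15}
$$

Besides lattice periodicity, part (a) uses only four properties of the slab:

$$
\Lambda[u]\ge\|u\|^2,\qquad
\Lambda[h_{\mathbf p}]\lesssim\|h_{\mathbf p}\|^2,\qquad
\gamma[u]\lesssim\Lambda[u],\qquad
\gamma[u]\gtrsim\sum_{\mathbf k\in\Omega}|(e_{\mathbf k},u)|^2,\tag{16}
$$

where $\Omega$ is some fixed disc of wavevectors.

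For class 1, these follow directly from the assumptions and Eq. (3). For class 2, we have $\Lambda[u]\ge\varepsilon\|u\|^2$ and $\gamma=\Gamma_B\Lambda/\varepsilon$, which give all but the second property. To obtain that one, extend $h_{\mathbf p}$ unchanged through the thickness $t$ and harmonically beyond it. This trial function gives

$$
\Lambda[h_{\mathbf p}]\le\varepsilon\big(Ndt/w+\|h_{\mathbf p}\|^2\big)\lesssim\|h_{\mathbf p}\|^2,
$$

by Eq. (12) and $t\le w\lambda$.

### C. The attractive contribution

Split the admissible potentials into those in $V_0$ and their $\mathcal A_-$-orthogonal complement $V_1$, whose dimension is at most $N$. Correspondingly,

$$
G_-=G_0+G_1,\qquad G_1=\sum_i y_i\,(y_i,\cdot),
$$

where the $y_i$ form an $\mathcal A_-$-orthonormal basis of $V_1$.

Since $\mathcal A_-\ge1$, we have $G_0\le\Pi_0$. Thus $\gamma[G_0f]\lesssim\mathcal A_-[G_0f]\le(f,\Pi_0f)$, and

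$$
\|\gamma^{1/2}G_0s_-^{1/2}\|_{\rm HS}^2\lesssim\operatorname{Tr}\Pi_0s_-.
$$

Now take $u\in V_1$, represented with zero spatial mean. Let $u_{\mathbf j}$ be its tile values, and put

$$
\nu=\sum_{\mathbf j}|u_{\mathbf j}|^2,\qquad \tilde u=\sum_{\mathbf j}u_{\mathbf j}h(\mathbf x-\mathbf j).
$$

Because $\tilde u-u\in V_0$, orthogonality gives $\mathcal A_-[u]\le\mathcal A_-[\tilde u]$. Since $\tilde u$ is a local average of a step function, $\|\tilde u\|_2^2\le\nu$. Expanding it in the $h_{\mathbf p}$ and using Eqs. (12) and (16) gives $\Lambda[\tilde u]+\|\tilde u\|^2\lesssim\lambda\nu$. The inequalities $1/y\le\coth y\le1+1/y$ now yield

$$
\Lambda[u]+\frac2\ell(1-w)^2\nu\ \le\ \mathcal A_-[u]\ \le\ O(\lambda\nu)+\frac2\ell\nu.
$$

As $w\le\ell$, it follows that $\Lambda[u]\lesssim\lambda\nu\lesssim\ell\lambda\,\mathcal A_-[u]$. Hence $\gamma[y_i]\lesssim\ell\lambda$. Using $s_-\le\mathcal A_-/\ell$, we find

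$$
\|\gamma^{1/2}G_1s_-^{1/2}\|_{\rm HS}^2\le\frac1\ell\sum_i\gamma[y_i]\lesssim N\lambda.
$$

Combining the two parts gives

$$
I_-\lesssim N\lambda+\frac{Nw^2}{\ell^4}=o\Big(\frac N{\ell\lambda^2}\Big).\tag{17}
$$

### D. The repulsive contribution

Let $f_{\mathbf p}=h_{\mathbf p}/\|h_{\mathbf p}\|$, and let $u_{\mathbf p}$ be the normalization of $(1-\Pi_0)f_{\mathbf p}$. Equation (15) gives $\|u_{\mathbf p}-f_{\mathbf p}\|=o(1)$.

The operators $\Pi_0$, $K$ and $G_+$ commute with lattice translations, so they do not mix different $\mathbf p$. In particular, the $u_{\mathbf p}$ form an orthonormal basis of $V\ominus V_0$.

Write $G_+=G_+\Pi_0+\sum_{\mathbf p}G_+u_{\mathbf p}(u_{\mathbf p},\cdot)$. The operator $\gamma^{1/2}G_+$ is uniformly bounded by Eq. (16). Equation (11) and the triangle inequality therefore give

$$
I_+^{1/2}=\Big[\sum_{\mathbf p}(u_{\mathbf p},s_+u_{\mathbf p})\,\gamma[G_+u_{\mathbf p}]\Big]^{1/2}
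+o\Big(\sqrt{\frac N{\ell\lambda^2}}\Big).\tag{18}
$$

The $f_{\mathbf p}$ are orthonormal, so $\sum_{\mathbf p}\|s_+^{1/2}\Pi_0f_{\mathbf p}\|^2\le\operatorname{Tr}\Pi_0s_+$. Together with Eqs. (11), (12), (14) and (15), this gives, for any set $Q$ of Bloch vectors,

$$
\sum_{\mathbf p\in Q}(u_{\mathbf p},s_+u_{\mathbf p})\le\frac{|Q|+o(N)}{\ell\lambda}.\tag{19}
$$

Equality holds if $Q$ stays a fixed distance from $\mathbf p=0$.

*Proof of (a).* The variational principle and Eq. (16) imply

$$
(u_{\mathbf p},G_+u_{\mathbf p})\ge\frac{|(u_{\mathbf p},f_{\mathbf p})|^2}{\mathcal A_+[f_{\mathbf p}]}\gtrsim1.
$$

Since also $\|G_+\|\le1$, we can write $G_+u_{\mathbf p}=\alpha f_{\mathbf p}+v$, with $\alpha\gtrsim1$, $v\in V_0$ and $\|v\|\lesssim1$.

Shrink $\Omega$ so that it maps injectively into the Brillouin zone and both components of $\mathbf k$ stay away from multiples of $2\pi$. For $\mathbf k\in\Omega$ and $\mathbf p\equiv\mathbf k$ modulo $2\pi$,

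$$
|(e_{\mathbf k},f_{\mathbf p})|^2=\frac{Nk|\hat h(\mathbf k)|^2}{\|h_{\mathbf p}\|^2}\gtrsim\frac1\lambda,\qquad
|(e_{\mathbf k},v)|^2\lesssim w^2.
$$

Thus $\gamma[G_+u_{\mathbf p}]\gtrsim1/\lambda$ on a fixed positive fraction of the zone. Equations (18) and (19) give $I_+\gtrsim N/(\ell\lambda^2)$. With Eq. (17), this proves Eq. (6).

*Proof of (b).* Now $\Lambda=\varepsilon$ and $\gamma=\Gamma_B$ on $V$. Put $\vartheta_{\mathbf p}=(u_{\mathbf p},\theta_+u_{\mathbf p})$. On $V$,

$$
G_+^{-1}u_{\mathbf p}=(\varepsilon+\vartheta_{\mathbf p})u_{\mathbf p}-\Pi_0(1-\theta_+)u_{\mathbf p}.
$$

The last term tends to zero, because Eq. (10) gives

$$
\|(1-\theta_+)\Pi_0\|^2\lesssim w\sup_k k[1-\theta_+(k)]^2\lesssim w/\ell.
$$

Consequently $\|G_+u_{\mathbf p}\|=(\varepsilon+\vartheta_{\mathbf p})^{-1}+o(1)$.

Fix $\delta>0$. For $|\mathbf p|\ge\delta$, Eqs. (12) and (13) give $\vartheta_{\mathbf p}=\ln(\ell/w)/\lambda+o(1)$. By Eq. (19), the remaining Bloch vectors contribute at most $[O(\delta^2)+o(1)]N/(\ell\lambda)$ to the sum in Eq. (18). Letting $\delta\to0$ after the limit (5), we obtain

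$$
I_+=\frac{N\Gamma_B}{\ell\lambda}\Big[\varepsilon+\frac{\ln(\ell/w)}\lambda\Big]^{-2}[1+o(1)].
$$

Equations (8) and (17) now give Eq. (7). ∎

## IV. Fluctuation forces for bodies of arbitrary shape

Independent sources contribute additively to the mean force, so we now put disorder only in body 2. Define

$$
R_j=1-2\varepsilon_m(\Lambda_j+\varepsilon_m)^{-1},\qquad
\psi=4\pi(\Lambda_2+\varepsilon_m)^{-1}g_2,\qquad M=e^{-K\ell}.
$$

The reflection operator satisfies $0\le R_j\le1$ if $\varepsilon\ge\varepsilon_m$ throughout body $j$, with conductors allowed. It satisfies $-1\le R_j\le0$ if $\varepsilon\le\varepsilon_m$ throughout.

Write the gap potential as $e^{-Kz}a_1+e^{-K(\ell-z)}a_2$. Stationarity of Eq. (4) gives

$$
a_1=-R_1Ma_2,\qquad a_2=\psi-R_2Ma_1.
$$

The energy is $g_2(u_2)/2$, where $u_2=\psi+(1-R_2)Ma_1$. Subtracting its value at infinite separation yields

$$
U=-\frac{\varepsilon_m}{4\pi}(\psi,T\psi),\qquad
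T=X(1-R_2X)^{-1},\qquad X=M^\dagger R_1M.\tag{20}
$$

### A. Two slabs without alignment

Alignment is essential in Theorem 1. The following argument adapts the Earnshaw-type results of Braunbek [13] and Rahi, Kardar and Emig [14]. The idea is theirs.

**Proposition.** *If $R_1,R_2\ge0$, the force averaged over lateral displacements is nonpositive. If $R_1,R_2\le0$, it is nonnegative.*

*Proof.* A displacement $\mathbf x_0$ changes the multiplier $M$ to $e^{-k\ell+i\mathbf k\cdot\mathbf x_0}$, which is harmonic in $(\mathbf x_0,\ell)$. For $R_1,R_2\ge0$,

$$
(\psi,T\psi)=\max_y\Big[2(M\psi,R_1^{1/2}y)-\|y\|^2+\|R_2^{1/2}M^\dagger R_1^{1/2}y\|^2\Big].
$$

This expression is convex in $M$, and hence subharmonic in $(\mathbf x_0,\ell)$. Its lateral average is therefore convex in $\ell$. It also vanishes at infinity, so it is nonincreasing. Reversing the signs of both $R_j$ reverses $T$, which gives the second case. ∎

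### B. A body above a flat slab

Let body 2 be stratified, with laterally stationary disorder. Then $R_2$ and $C=(\varepsilon_m/4\pi)\overline{\psi\psi^\dagger}$ are diagonal, with entries $r_{\mathbf k}$ and $C_{\mathbf k}\ge0$. We assume that $C_{\mathbf k}$ grows at most polynomially. For a homogeneous half-space,

$$
r_{\mathbf k}=r_2=\frac{\varepsilon_2-\varepsilon_m}{\varepsilon_2+\varepsilon_m},\qquad
C_{\mathbf k}=\frac{4\pi\varepsilon_m\gamma(\mathbf k)}{(\varepsilon_2+\varepsilon_m)^2}.\tag{21}
$$

As a check, take $R_1=r_1$ and $\gamma=\Gamma_B$. As $L\to\infty$, Eq. (20) gives the pressure

$$
-\frac{\varepsilon_m\Gamma_B\operatorname{Li}_2(r_1r_2)}{(\varepsilon_2+\varepsilon_m)^2r_2\ell^3},
$$

in agreement with Ref. [7].

Let $\sigma=+1$ for a body with $\varepsilon\ge\varepsilon_m$, and $\sigma=-1$ for one with $\varepsilon\le\varepsilon_m$. The flat-slab sign rule [2] reads $\sigma\overline F\le0$.

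**Theorem 2.** *At a given gap, $\sigma\overline F\le0$ holds for every self-adjoint $R_1$ with $0\le\sigma R_1\le1$ if and only if*

$$
\sigma(q-k)(C_{\mathbf q}r_{\mathbf k}-C_{\mathbf k}r_{\mathbf q})
\le\Big(\sqrt{kC_{\mathbf k}}\,e^{q\ell}+\sqrt{qC_{\mathbf q}}\,e^{k\ell}\Big)^2\tag{22}
$$

*for all allowed nonzero wavevectors $\mathbf k,\mathbf q$.*

*Proof.* Since $\partial_\ell X=-KX-XK$, we have $\partial_\ell T=-KT-TK-2TR_2KT$. Setting $\tau=\sigma T$ and $\rho=-\sigma R_2$ gives

$$
-\tfrac12\sigma\overline F=\operatorname{Tr}CK\tau-\operatorname{Tr}C\tau\rho K\tau.\tag{23}
$$

Let $W=e^{2K\ell}+\rho>0$. For invertible $R_1$,

$$
\tau=M[(\sigma R_1)^{-1}+M\rho M]^{-1}M,
$$

so $0\le\tau\le W^{-1}$. By continuity this bound holds for all $R_1$ under consideration. Hence $Z=W^{1/2}\tau W^{1/2}$ satisfies $0\le Z\le1$.

Introduce the trace-class diagonal operators $A=C/W$ and $B=\rho K/W$. Apply $Z^{1/2}$ to an orthonormal eigenbasis of $Z^{1/2}BZ^{1/2}$, obtaining vectors $v_i$ with $\|v_i\|\le1$. The right side of Eq. (23) becomes

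$$
\sum_i\big[(v_i,KAv_i)-(v_i,Av_i)(v_i,Bv_i)\big]\ \ge\ \sum_i\|v_i\|^4J(\mu_i).\tag{24}
$$

Here $\mu_i$ is the probability distribution proportional to $|(e_{\mathbf k},v_i)|^2$, and

$$
J(\mu)=\langle kA\rangle_\mu-\langle A\rangle_\mu\langle B\rangle_\mu
=\frac12\sum_{\mathbf k,\mathbf q}\frac{\mu_{\mathbf k}\mu_{\mathbf q}}{W_{\mathbf k}W_{\mathbf q}}\,m_{\mathbf{kq}},
$$

$$
m_{\mathbf{kq}}=kC_{\mathbf k}e^{2q\ell}+qC_{\mathbf q}e^{2k\ell}-(q-k)(C_{\mathbf k}\rho_{\mathbf q}-C_{\mathbf q}\rho_{\mathbf k}).\tag{25}
$$

By truncation, it suffices to test $J\ge0$ on finitely supported distributions. At fixed $\langle B\rangle_\mu$, the functional $J$ is linear in $\mu$. There are two linear constraints, so it has a minimizer supported on at most two wavevectors. On two wavevectors, nonnegativity is equivalent to

$$
m_{\mathbf{kq}}\ge-\sqrt{m_{\mathbf{kk}}m_{\mathbf{qq}}},
$$

which is Eq. (22). This proves sufficiency.

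Conversely, suppose that Eq. (22) fails. Choose a real unit vector $v$, supported on $\pm\mathbf k,\pm\mathbf q$, whose distribution has $J<0$. Let $\sigma R_1$ project onto the unit vector $y\propto M^{-1}W^{-1/2}v$. Since $\|W^{1/2}My\|^2=1+(y,M\rho My)$, the operator $Z$ is the projection onto $v$. The right side of Eq. (23) then equals $J<0$. ∎

**Corollary.** *Let a homogeneous half-space carry the bulk or surface disorder of Ref. [7], or both independently. At every separation, any body with $\varepsilon(\mathbf r)\ge\varepsilon_m$ is attracted on average, and any body with $\varepsilon(\mathbf r)\le\varepsilon_m$ is repelled, provided $R_1\ne0$. This holds for every shape and every $\varepsilon_2$.*

*Proof.* Here $\rho$ is constant, and $C_{\mathbf k}$ is positive and nondecreasing in $k$. If $\rho\ge0$, the last term of Eq. (25), including its sign, is nonnegative. If $\rho<0$, it is at least $-kC_{\mathbf k}-qC_{\mathbf q}$. In both cases $m_{\mathbf{kq}}>0$, so Eq. (24) is strictly positive. ∎

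### C. A body above a slab with buried disorder

**Theorem 3.** *Let a homogeneous half-space contain white-noise bulk disorder only at depths greater than $D$. Let body 1 be bounded and homogeneous, with positive volume, and suppose that*

$$
(\varepsilon_1-\varepsilon_m)(\varepsilon_2-\varepsilon_m)<0.
$$

*At any fixed gap, with $L\to\infty$ taken first, $\sigma\overline F>0$ for all sufficiently large $D$. In particular, the ordering $\varepsilon_1<\varepsilon_m<\varepsilon_2$ then gives attraction.*

*Proof.* We have $C_{\mathbf k}=C_0e^{-2kD}$, and $\rho$ is a positive constant. Let $\mathcal B$ be the region occupied by the body. Let $\varepsilon^{(0)}$ and $\phi_0$ be the permittivity and potential in its absence, so that $\phi_0=e^{K(z-\ell)}\psi$ in $\mathcal B$. Equation (1) gives

$$
-8\pi U=\min_\eta\Big[\int\varepsilon^{(0)}|\nabla\eta|^2+(\varepsilon_1-\varepsilon_m)\int_{\mathcal B}|\nabla\phi_0+\nabla\eta|^2\Big].
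$$

Taking $\eta=0$ bounds this from above. Dropping the integral outside $\mathcal B$ and minimizing pointwise bounds it from below. The result is the standard two-sided estimate

$$
\frac{\varepsilon_m}{\varepsilon_1}(\varepsilon_1-\varepsilon_m)\int_{\mathcal B}|\nabla\phi_0|^2
\le-8\pi U\le(\varepsilon_1-\varepsilon_m)\int_{\mathcal B}|\nabla\phi_0|^2.
$$

Thus $(\psi,\tau\psi)$ is comparable to $\int_{\mathcal B}|\nabla\phi_0|^2$, uniformly in $L$.

For $\psi=\sqrt{S/k}\,e_{\mathbf k}$, the gradient is

$$
\nabla\phi_0=(i\mathbf k/k,1)\,e^{i\mathbf k\cdot\mathbf x+k(z-\ell)}.
$$

It follows that $\tau_{\mathbf{kk}}\lesssim k/S$. Choose a fixed sector $\Sigma$ at $\mathbf k=0$ with sufficiently small radius and opening angle. For $\mathbf k\in\Sigma$, these gradients are as close to one another on $\mathcal B$ as we wish, while their norms stay bounded below. The Cauchy–Schwarz inequality for $\tau$ then gives $|\tau_{\mathbf{kq}}|\gtrsim\sqrt{kq}/S$ for $\mathbf k,\mathbf q\in\Sigma$. Therefore

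$$
\operatorname{Tr}CK\tau\lesssim\int d^2k\,k^2e^{-2kD}\lesssim D^{-4},
$$

$$
\operatorname{Tr}C\tau\rho K\tau\gtrsim\int_\Sigma d^2k\,ke^{-2kD}\int_\Sigma d^2q\,q^2\gtrsim D^{-3}.
$$

The constants depend on the body, the materials and the gap, but not on $D$. The second term of Eq. (23) dominates for large $D$. ∎

## V. Results and Discussion

**Origin of the repulsion.** Equation (7) has a circuit interpretation. The frozen dipoles supply random bound charges to the tiles. The odd combination of these charges sees the large capacitance between facing tiles and stores little energy. The even combination sees only the capacitance across the slits, which is proportional to $\varepsilon\ln(b/w)+\ln(\ell/w)$. Opening the gap increases this capacitance and lowers the energy. Equation (7) is minus the derivative of the resulting energy per unit area,

$$
\frac{2\pi\Gamma_B}{b^2}\,\frac{\ln(b/w)}{\varepsilon\ln(b/w)+\ln(\ell/w)}.
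$$

For a fixed pattern, the repulsive window is $(w^2b\lambda^2)^{1/3}\ll\ell\ll b/\lambda^3$. It spans arbitrarily many decades as the slits narrow. If only one slab is disordered, the mean pressure is halved.

**Scaling.** Fix the ratios $w:\ell:b$ sufficiently far into this window. For white-noise slabs, scale invariance gives $\mathcal P\ge c'\Gamma_B/\ell^3$ for large $L$, with $c'>0$. This is the power law of Ref. [7] with the opposite sign. No mirror-symmetric tile pattern can improve on that power. Indeed, Eq. (8), with $\Lambda\ge\varepsilon$ and $\gamma=\Gamma_B\Lambda/\varepsilon$, gives

$$
\mathcal P\le\frac{2\pi\Gamma_B}{\varepsilon^2S}\operatorname{Tr}s_+
\ \xrightarrow{L\to\infty}\ \frac{\pi^2\Gamma_B}{3\varepsilon^2\ell^3}.\tag{26}
$$

**Comparison with the Casimir pressure.** In linear media, the disorder and Casimir forces add. For ideal tiles and frequency-independent $\varepsilon$, the zero-temperature Casimir pressure at fixed proportions scales as $\hbar c/\ell^4$. Enlarging the whole structure therefore makes the *total* pressure repulsive. The mirror-symmetry theorem [11,12] thus does not extend to bodies with statistically identical quenched disorder.

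**Individual samples.** For Gaussian disorder, the two contributions whose means are $I_\pm$ each have the form $\sum_i\kappa_i\xi_i^2$, with independent standard normal variables $\xi_i$. Here $\sum_i\kappa_i=I_\pm=O(S)$, and Eqs. (9) and (16) give $0\le\kappa_i\lesssim1/\ell$. At fixed geometry, the variance of the pressure is consequently $O(1/S)$, as for flat slabs [3]. A large individual sample is repelled with probability tending to one.

**Limitations.** The slabs must be held in alignment, since the laterally averaged force cannot be repulsive in vacuum. Theorem 1 is asymptotic, and we have not calculated explicit thresholds. Comparing Eqs. (7) and (17) suggests that roughly $b/\ell\gg(\varepsilon\lambda)^2$ is needed. That is a severe requirement for relaxors with $\varepsilon\sim10^3$, and we do not claim a practical device. At nonzero temperature, the classical Casimir pressure also scales as $\ell^{-3}$, so net repulsion additionally requires a large ratio of $\Gamma_B$ to the thermal energy.

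The necessity statement in Theorem 2 concerns all operators in the stated interval, which need not all arise from local dielectrics. Its sufficiency statement applies to actual bodies, and Theorem 3 gives violations of the sign rule with ordinary dielectrics.

## VI. Summary and Conclusion

Quenched polarization disorder can produce repulsion without a dielectric gap medium or any asymmetry between the bodies. Aligned floating tiles reverse the vacuum force for a broad class of stratified slabs and disorder correlations. For the homogeneous bulk-disordered slab of Ref. [7], the leading repulsive pressure is given by Eq. (7).

For an unpatterned homogeneous slab with uncorrelated bulk or surface dipoles, the flat-slab sign rule holds for opposing bodies of every shape. For general spectra, Eq. (22) guarantees that rule. Under the DLP ordering, deep burial of the disorder reverses it for every bounded homogeneous body.

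An open problem is how closely an optimized pattern can approach the bound (26).

## Appendix A: Potentials supported in the slits

Set $b=1$. The identity $\int d^2y\,|e^{i\mathbf k\cdot\mathbf y}-1|^2/y^3=4\pi k$ gives

$$
\|v\|^2=\frac1{4\pi}\int_Sd^2x\int_{\mathbb R^2}d^2y\,\frac{|v(\mathbf x+\mathbf y)-v(\mathbf x)|^2}{y^3}.
$$

Every point in a slit has a tile region of area at least $w^2$ within distance $3w$. If $v$ vanishes on the tiles, restricting the inner integral to this region gives $\|v\|_2^2\le108\pi w\|v\|^2$.

The slits have total area at most $2wS$. Hence

$$
|(e_{\mathbf k},v)|^2=\frac kS|\hat v(\mathbf k)|^2\le2wk\|v\|_2^2\lesssim w^2k\|v\|^2.
$$

This proves Eq. (10). Since $ks_\pm(k)\lesssim\ell^{-2}e^{-k\ell/2}$, we also have

$$
\operatorname{Tr}\Pi_0s_\pm\lesssim w^2\sum_{\mathbf k}ks_\pm(k)\lesssim Nw^2/\ell^4,
$$

which is Eq. (11).

## Appendix B: Asymptotic expressions for the tile modes

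With $\operatorname{sinc}x=\sin x/x$,

$$
\hat h(\mathbf k)=\prod_{\alpha=x,y}\operatorname{sinc}(k_\alpha/2)\operatorname{sinc}(k_\alpha w/2).
$$

The function $h_{\mathbf p}$ has Fourier components only at $k_\alpha\in p_\alpha+2\pi\mathbb Z$. On this set, the weights $\operatorname{sinc}^2(k_\alpha/2)$ sum to one. For $k_\alpha\ne0$ they equal $d_\alpha/k_\alpha^2$, where $d_\alpha=4\sin^2(p_\alpha/2)$. Regard $k_x,k_y$ as independent random variables with these weights. For a function $f$ of $K$,

$$
(h_{\mathbf p},fh_{\mathbf p})=N\,\mathbb E[kf(k)\chi(\mathbf k)],\qquad
\chi=\prod_\alpha\operatorname{sinc}^2(k_\alpha w/2).\tag{B1}
$$

The last factor satisfies $0\le1-\chi\lesssim(kw)^2$ and $\chi\lesssim(kw)^{-2}$.

Comparison with an integral gives

$$
\Pr(|k_\alpha|>y)=d_\alpha\big[1/(\pi y)+O(y^{-2})\big],\qquad y\ge1.
$$

If either component exceeds $y$ in magnitude, then $k>y$. Conversely, $k>y$ requires that one exceed $y-y^{2/3}$ or that both exceed $y^{2/3}$. Independence therefore yields, uniformly in $\mathbf p$,

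$$
\Pr(k>y)=d\big[1/(\pi y)+O(y^{-4/3})\big],\qquad y\ge8.\tag{B2}
$$

Integration by parts gives

$$
\mathbb E[k;\,8<k\le y]=(d/\pi)\ln y+O(d),
$$

so each octave above 8 contributes $O(d)$. Suppose that a factor $\varphi$ equals $1+O(k/k_*)$ below $k_*$ and $O(k_*/k)$ above it. Summing the errors over octaves gives

$$
\mathbb E[k\varphi;\,k>8]=(d/\pi)\ln k_*+O(d).
$$

Taking $\varphi=\chi$ with $k_*=1/w$ proves Eq. (12). Taking $\varphi=(1-\theta_+)\chi$ with $k_*=1/\ell$ proves Eq. (13). In both cases, the range $k\le8$ contributes between 0 and 8.

For Eq. (14), put $\Phi(y)=ys_+(y)$. The range $k\le8$ contributes $O(d)$, because $\Phi\le k^2/2$ and $\mathbb E[k_\alpha^2;\,|k_\alpha|\le8]\le3d_\alpha$. Integrating by parts with Eq. (B2) gives

$$
\mathbb E\Phi=\frac d\pi\int_0^\infty\frac{\Phi(y)}{y^2}\,dy+O(d\ell^{-2/3})
=\frac d{\pi\ell}+O(d\ell^{-2/3}).
$$

Including $\chi$ changes this by $O(w^2\,\mathbb E[k^2\Phi])=O(dw^2/\ell^3)$. This proves Eq. (14).

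Finally, split the wavevectors at $k_1=1/(w\lambda)$. By Eq. (10), the part of any $v\in V_0$ below $k_1$ has squared norm $O(\|v\|^2/\lambda)$. By the octave estimate and Eq. (12), the part of $h_{\mathbf p}$ above $k_1$ has squared norm

$$
O(Nd\ln\lambda)=O\big(\|h_{\mathbf p}\|^2\ln\lambda/\lambda\big).
$$

Applying the Cauchy–Schwarz inequality in the two ranges gives

$$
|(v,h_{\mathbf p})|\lesssim\sqrt{\ln\lambda/\lambda}\;\|v\|\,\|h_{\mathbf p}\|,
$$

which proves Eq. (15).
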